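\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{introdefinition}[introtheorem]{Definition}
\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{nd}[theorem]{Notations/Definitions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathbf{A}}
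\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title{Hecke algebra isomorphisms and automorphic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11R56, 11J81, 20C08, 22E55}
\keywords{Hecke algebras, automorphic representations, Neukirch--Uchida theorem, Hecke characters}

\begin{abstract}
Let $G$ be a split reductive group that is not a torus. The unramified Hecke algebra of $G$ over a number field is a commutative algebra whose isomorphism type does not depend on the field. We prove that this algebra, together with the bare set of its automorphic characters, determines the field. No norm, no labelling of primes and no Galois hypothesis is needed. For quasi-split groups over $\Q$, we show that every algebra isomorphism matching the automorphic characters comes from an isomorphism of groups and a twist. For $\GL(n)$ with $n\geq 2$, the cuspidal characters suffice to determine the field, if ramification is allowed at the primes dividing $n$.

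We deduce that the category of modules over the adelic Hecke algebra determines the field once the automorphic modules are marked. For $\GL(2)$ it is enough to mark the modules attached to irreducible two-dimensional Galois representations. This gives an automorphic analogue of the Neukirch--Uchida theorem and answers a question of Cornelissen and Karemaker.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be number fields, and assume that the automorphic forms on a reductive group $G$ over $K$ and over $L$ cannot be told apart as modules over an abstract Hecke algebra. Must $K$ and $L$ be isomorphic? For a large class of groups, Cornelissen and Karemaker \cite{CK} proved that the finite adelic Hecke algebras are isomorphic by an $L^1$-isometry exactly when the adele rings $\A_K$ and $\A_L$ are isomorphic. Distinct fields can have isomorphic adele rings \cite{Komatsu}, so the algebra by itself cannot determine the field. They asked whether its category of modules can be enriched so that it does (\cite{CK}, Section 7). We show that it suffices to remember which modules are automorphic. We start with the case in which this fails.

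\begin{introexample}\label{ex1}
Let $G=\GL(1)$. Using a construction of Scott \cite{Scott}, Prasad \cite{Prasad} found non-isomorphic fields $K$ and $L$ for which the tori $\Res_{K/\Q}\GL(1)$ and $\Res_{L/\Q}\GL(1)$ are isomorphic. The resulting isomorphism of idele groups maps $K^*$ onto $L^*$. It therefore gives an isomorphism of Hecke algebras under which the automorphic representations, i.e., the Hecke characters, correspond.
\end{introexample}

Throughout, reductive groups are connected, and $S$ is a finite, possibly empty, set of prime numbers.

\begin{introdefinition}
For a quasi-split reductive group $G$ over $\Q$, let $\T^S(G)$ be the tensor product of the complex spherical Hecke algebras of $G(\Q_p)$ for $p\notin S$. A \emph{point} of $\T^S(G)$ is a $\C$-algebra homomorphism to $\C$. It is \emph{automorphic} (respectively \emph{cuspidal}) if it is the system of Hecke eigenvalues of an irreducible automorphic (respectively cuspidal) representation that is spherical outside $S$. Representations need not be unitary. If $G$ is split, we put $\T^S_G(K)=\T^S(\Res_{K/\Q}G)$.
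\end{introdefinition}

The algebra $\T_G^S(K)$ is a tensor product of countably many copies of the representation ring of the dual group, so up to isomorphism it is independent of $K$. Our first main result says that the position of the automorphic points in its spectrum determines $K$.

\begin{introtheorem}\label{mainK}
Let $G$ be a split reductive group that is not a torus, and let $K$ and $L$ be number fields.
\begin{itemize}
\item[(i)] There is an isomorphism of $\C$-algebras $\T_G^S(L)\cong\T_G^S(K)$ that matches the automorphic points if and only if $K\cong L$.
\item[(ii)] If pull-back along a $\C$-algebra homomorphism $\T_G^S(L)\to\T_G^S(K)$ restricts to a map with countable fibres between the sets of automorphic points, then $K$ embeds in $L$.
\end{itemize}
\end{introtheorem}

Part (ii) is a converse to base change. We can also describe the isomorphisms themselves, even for different groups that are not split. Recall that the Satake transform embeds $\T^S(G)$ into the Hecke algebra of the maximal torus $T$ of a Borel subgroup.

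\begin{introtheorem}\label{mainG}
Let $G$ and $G'$ be quasi-split reductive groups over $\Q$, and let $\Psi\colon\T^S(G')\to\T^S(G)$ be an isomorphism of $\C$-algebras that matches the automorphic points. Then there are an isomorphism $\beta\colon G'\to G$ over $\Q$ with $\beta(T')=T$, and a Hecke character $c$ of $T'$ that is unramified and Weyl-invariant at every $p\notin S$, such that $\Psi$ is given on Satake transforms by $\lambda\mapsto c(\lambda)\beta(\lambda)$.
\end{introtheorem}

\begin{introcorollary}\label{corGL}
Let $n\geq2$, and let $\Psi\colon\T^S_{\GL(n)}(L)\to\T^S_{\GL(n)}(K)$ be an isomorphism that matches the automorphic points. There is a unique field isomorphism $\sigma\colon K\to L$ such that $\Psi$ acts on automorphic points either as $\pi\mapsto\sigma_*\pi\otimes\xi_\pi$ or as $\pi\mapsto\sigma_*\pi^\vee\otimes\xi_\pi$, where the $\xi_\pi$ are Hecke characters of $L$.
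\end{introcorollary}

It was known that a number field is determined by its group of Dirichlet characters together with their $L$-series \cite{CdSLMS}, or by a dynamical system built from the reciprocity map \cite{CLMS}. There, the norms of the primes either are part of the data or can be read off from ramification. Here we may allow no ramification at all, and the isomorphism is an arbitrary polynomial substitution that could mix the Hecke operators at different primes. Example \ref{ex1} shows that this freedom makes a difference.

The proof finds the Eisenstein series induced from $T$ as the largest holomorphic families of automorphic points. By a theorem of Ax, a Hecke algebra isomorphism is affine on each such family. Comparing leading terms then lifts it to a monomial map between the Hecke algebras of the tori. A transcendence theorem of Waldschmidt shows that this map comes from a morphism of algebraic tori. So far we have only the information of Example \ref{ex1}. The field is recovered from the fact that the morphism also respects the Weyl groups.

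\medskip

Eisenstein series correspond to reducible Galois representations, so it is natural to ask for a result about cusp forms only. Our second main result is proved by a different argument, based on automorphic induction and the finiteness theorem for unit equations.

\begin{introtheorem}\label{mainC}
Let $n\geq2$, and assume that $S$ contains the prime divisors of $n$. There is an isomorphism of $\C$-algebras $\T^S_{\GL(n)}(L)\cong\T^S_{\GL(n)}(K)$ that matches the cuspidal points if and only if $K\cong L$.
\end{introtheorem}

Now let $\cH_G(K)=C_c^\infty(G(\A_{K,f}),\C)$ be the full finite adelic Hecke algebra. Its modules are taken to be non-degenerate, so they are the smooth representations of $G(\A_{K,f})$. A simple module is \emph{automorphic} or \emph{cuspidal} if it is the finite part of such a representation. The following answers the question from \cite{CK}. It applies in particular to algebra isomorphisms, with no condition on norms.

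\begin{introtheorem}\label{mainH}
Let $G$ be a split reductive group that is not a torus. Two number fields $K$ and $L$ are isomorphic if and only if some $\C$-linear equivalence between the module categories of $\cH_G(K)$ and $\cH_G(L)$ matches the automorphic modules. For $G=\GL(n)$ with $n\geq2$, the same holds for the cuspidal modules.
\end{introtheorem}

On the Galois side, Neukirch \cite{Neukirch} and Uchida \cite{Uchida} proved that $K$ is determined by its absolute Galois group $G_K$. By \cite{ST}, the maximal three-step solvable quotient suffices, and a version for open homomorphisms was announced in \cite{OAI}. The paper \cite{CK} grew out of a question of Rosenberg: do the irreducible two-dimensional representations of $G_K$ determine $K$, in a suitable sense? The sense proposed in \cite{CK} is to regard them as Hecke modules. Karemaker \cite{Karemaker} then showed that the module category for $\GL(2)$ over a $p$-adic field is independent of that field. Nevertheless, the answer is positive. Write $\pi(\rho)$ for the simple module attached to a continuous representation $\rho\colon G_K\to\GL(2,\C)$ by the local Langlands correspondence.

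\begin{introtheorem}\label{mainR}
Let $\Phi$ be a $\C$-linear equivalence from the module category of $\cH_{\GL(2)}(K)$ to that of $\cH_{\GL(2)}(L)$.
\begin{itemize}
\item[(i)] Let $\fB$ be a block that contains a cuspidal module. If $\Phi$ takes the cuspidal modules in $\fB$ to cuspidal modules, then there is a field isomorphism $\sigma\colon K\to L$ such that $\Phi(\pi)$ is a twist of $\sigma_*\pi$ by a Hecke character, for every cuspidal $\pi$ in $\fB$.
\item[(ii)] There is an irreducible $\rho\colon G_K\to\GL(2,\C)$, depending only on $K$, with the following property: if $\Phi(\pi(\rho))\cong\pi(\rho')$ for some $\rho'\colon G_L\to\GL(2,\C)$, then $K\cong L$.
\end{itemize}
\end{introtheorem}

Section \ref{tori} treats tori, and Section \ref{setup} collects what we need about automorphic representations and blocks. Section \ref{eis} contains the lifting argument, from which Theorems \ref{mainK} and \ref{mainG} are deduced in Section \ref{proofs}. Cusp forms are studied in Section \ref{cusp} and module categories in Section \ref{mod}. We close with some questions that remain open.

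\section{The multiplicative group and other tori}\label{tori}

In this section we show that a homomorphism of ideal groups which respects Hecke characters is algebraic. Thus the construction in Example \ref{ex1} is the only one of its kind.

\subsection*{Hecke characters}

\begin{nd}
Let $\overline\Q\subset\C$ and $\Gamma=\Gal(\overline\Q/\Q)$. For each prime $p$ we fix an embedding $\overline\Q\to\overline\Q_p$, with decomposition group $\Gamma_p$.

Let $T$ be a torus over $\Q$ with cocharacter lattice $Y$. Let $\Lambda_p(T)$ be the quotient of $T(\Q_p)$ by its maximal compact subgroup. The valuation identifies it with a lattice in $Y_\Q^{\Gamma_p}$ that contains $Y^{\Gamma_p}$, and that equals $Y$ if $T$ splits at $p$. Put
\[
\Lambda^S(T)=\bigoplus_{p\notin S}\Lambda_p(T),\qquad \Lambda(T)=\Lambda^\emptyset(T).
\]
The group algebra $\C[\Lambda(T)]$ is a domain, and its units are the non-zero multiples of elements of $\Lambda(T)$. Objects attached to a second torus $T'$ carry a prime. Any $B\in\Hom_\Gamma(Y'_\Q,Y_\Q)$ \emph{induces} a map $\Lambda^S(T')\to\Lambda(T)\otimes\Q$, prime by prime.

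For $T_K=\Res_{K/\Q}\GL(1)$ we have $Y=\Z[\Sigma_K]$, where $\Sigma_K=\Hom(K,\overline\Q)$, and $\Lambda(T_K)$ is the group $I_K$ of fractional ideals. If $p$ splits completely in $K$, the places above $p$ correspond to the elements of $\Sigma_K$.

A \emph{Hecke character} of $T$ is a continuous homomorphism $T(\Q)\backslash T(\A_\Q)\to\C^*$. If it is unramified outside $S$, we view it as a character of $\Lambda^S(T)$ and of $\C[\Lambda^S(T)]$. Let $\cX(T)$ be the group of Hecke characters that are unramified at all primes. Put $V=X^*(T)^\Gamma\otimes\C$. Each $s\in V$ defines $\chi_s\in\cX(T)$, with $\chi_s(\lambda)=p^{\langle s,\lambda\rangle}$ for $\lambda\in\Lambda_p(T)$.
\end{nd}

\begin{lemma}\label{dense}
The quotient $\cX(T)/\{\chi_s\}$ is finitely generated. There is a finitely generated subgroup $\cY\subset\cX(T)$ on which no non-zero element of $\C[\Lambda(T)]$ vanishes identically.
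\end{lemma}

\begin{proof}
Let $C$ be the quotient of $T(\Q)\backslash T(\A_\Q)$ by the maximal compact subgroup of $T(\A_{\Q,f})$. It is the product of $\R^{\dim V}$ and a compact abelian Lie group. This gives the first claim, and shows that finitely many characters separate the points of $C$. The map $\Lambda(T)\to C$ is injective, because $T(\Q)\to T(\R)$ is. So distinct elements of $\Lambda(T)$ are distinct characters of a finitely generated group $\cY$, and hence are linearly independent on $\cY$.
\end{proof}

\subsection*{Linear forms in logarithms}

Let $\cL=\{x\in\C: e^x\in\overline\Q\}$. We use the following result of Waldschmidt \cite{Waldschmidt}, which appears in this form as the Waldschmidt--Masser theorem in \cite{Dasgupta}.

\begin{theorem}\label{WM}
Let $M$ be an $m\times n$ matrix with entries in $\cL$, of rank less than $mn/(m+n)$. Then there are subspaces $E_1\subset\Q^m$ and $E_2\subset\Q^n$ with $E_1^{t}ME_2=0$ and $\dim E_1/m+\dim E_2/n>1$. \qed
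\end{theorem}

The next lemma is in essence the one by which Waldschmidt showed that Hecke characters with algebraic values are of type (A).

\begin{lemma}\label{rat}
Let $l_{ik}\in\cL$, for $1\leq i\leq d$ and $k\geq1$, be linearly independent over $\Q$. If $z\in\C^d$ satisfies $\sum_i z_il_{ik}\in\cL$ for all $k$, then $z\in\Q^d$.
\end{lemma}

\begin{proof}
Take $n>d(d+1)$, and let $M$ be the $(d+1)\times n$ matrix with columns $(l_{1k},\dots,l_{dk},\sum_iz_il_{ik})$. It has rank at most $d$, so Theorem \ref{WM} applies, and $E_1$ and $E_2$ are non-zero. By independence, no non-zero vector of $E_1$ has last coordinate zero. Hence $E_1$ is spanned by a single vector $(-r,1)$ with $r\in\Q^d$, and $n':=\dim E_2>nd/(d+1)>d^2$.

Multiplying $(l_{ik})$ by a basis of $E_2$ gives a $d\times n'$ matrix $M'$ with $\Q$-linearly independent entries and $(z-r)^tM'=0$. If $z\neq r$, then $M'$ has rank at most $d-1<dn'/(d+n')$. Theorem \ref{WM} then produces a rational linear relation between its entries, a contradiction.
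\end{proof}

\begin{proposition}\label{alg}
Let $\theta\colon\Lambda^S(T')\to\Lambda(T)$ be a group homomorphism. Assume that for every $\chi\in\cX(T)$, the character $\chi\circ\theta$ comes from a Hecke character of $T'$ that is unramified outside $S$. Then $\theta$ is induced by some $B\in\Hom_\Gamma(Y'_\Q,Y_\Q)$.
\end{proposition}

\begin{proof}
Let $N\subset\C$ be a totally complex Galois number field, of degree $d$, that splits $T$ and $T'$. Choose a surjective morphism $u\colon T_N^k\to T'$ and a morphism $v\colon T\to T_N^l$ with finite kernel. Each component of $v\theta u$ satisfies the hypothesis, and $u$ and $v$ have one-sided inverses up to isogeny. So we may assume that $T=T'=T_N$.

Put $N_\infty=N\otimes\R$. The archimedean part of a Hecke character $\chi$ gives an $\R$-linear form $d\chi\colon N_\infty\to\C$ such that
\begin{equation}\label{inf}
\chi((\alpha))=\zeta\, e^{d\chi(x)}\qquad\text{if } \alpha=\exp x\in N^*\text{ is prime to the conductor}.
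\end{equation}
Here $\zeta$ is a root of unity, equal to $1$ if $\alpha\equiv1$ modulo the conductor. By weak approximation, $d\chi$ is real if $\chi$ is positive on almost all primes, and imaginary if $\chi$ is unitary on them.

The set $\Pi=\{x\in N_\infty:\exp x\text{ is a unit of }N\}$ is a lattice in the hyperplane of trace zero. Choose a basis $e_1,\dots,e_{d-1}$ of $\Pi$ and an element $e_0$ of trace $1$, and let $e_j^*$ be the dual basis. The ideal norm $\chi_0$ has $d\chi_0=e_0^*$. For $j\geq1$ there is a unitary $\chi_j\in\cX(T_N)$ with $d\chi_j=2\pi i\,e_j^*$. By the previous paragraph, there is an $\R$-linear map $b\colon N_\infty\to N_\infty$ with
\[
d\chi_j\circ b=d(\chi_j\circ\theta)\qquad(0\leq j<d).
\]
Suppose that $\alpha=\exp x$ is prime to $S$, and that $\theta((\alpha))$ is principal, with generator $\exp y$. Then \eqref{inf} gives $b(x)-y\in\Q\Pi$. So for all sufficiently divisible $m$,
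\begin{equation}\label{gen}
\exp(m\,b(x))\text{ lies in }N^*\text{ and generates }\theta((\alpha))^m.
\end{equation}

Let $\iota\colon N_\infty\to\C$ extend the inclusion of $N$. The forms $\iota\circ\gamma$, for $\gamma\in\Gal(N/\Q)$, are a basis of $\Hom_\R(N_\infty,\C)$, so $\iota\circ b=\sum_\gamma z_\gamma\,\iota\circ\gamma$ with $z_\gamma\in\C$. Choose prime ideals above infinitely many distinct completely split primes outside $S$. Let $\alpha_k=\exp x_k$ generate positive powers of them, such that $\theta((\alpha_k))$ is principal. The numbers $\gamma\alpha_k$ are multiplicatively independent, so their logarithms $\iota(\gamma x_k)$ are linearly independent over $\Q$. By \eqref{gen} and Lemma \ref{rat}, all $z_\gamma$ are rational.

Now \eqref{gen} says that $\theta((\alpha))=\prod_\gamma(\gamma\alpha)^{z_\gamma}$ in $I_N\otimes\Q$. Every ideal prime to $S$ has a power $(\alpha)$ to which this applies. Hence $\theta$ is induced by $\sum z_\gamma\gamma$.
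\end{proof}

\section{Set-up from automorphic representations}\label{setup}

In this section we fix notation and recall the shape of the automorphic spectrum and of the category of Hecke modules.

\subsection*{Automorphic points}

\begin{nd}
Let $G$ be a quasi-split reductive group over $\Q$. Fix a Borel subgroup and a maximal torus $T$ in it, both defined over $\Q$. Let $W$ be the absolute Weyl group and $W_p=W^{\Gamma_p}$. The word ``spherical'' refers to fixed special maximal compact subgroups of the $G(\Q_p)$, which come from an integral model for almost all $p$. For a split group over a number field we take the groups of integral points. The Satake isomorphism (\cite{Cartier}, Theorem 4.1) reads
\[
\T^S(G)=\bigotimes_{p\notin S}\C[\Lambda_p(T)]^{W_p}\subset\C[\Lambda^S(T)].
\]
A character $\nu$ of $\Lambda^S(T)$ gives a point $[\nu]$, which determines each $\nu_p$ up to $W_p$. In particular, the map $s\mapsto[\nu\chi_s]$ on $V$ has countable fibres.

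We call $[\nu]$ \emph{weakly automorphic} if there is an irreducible automorphic representation $\pi$ such that, for every $p\notin S$, $\pi_p$ is a subquotient of the normalised principal series of $\nu_p$. Automorphic points are weakly automorphic.
\end{nd}

\begin{lemma}\label{spec}\mbox{ }
\begin{itemize}
\item[(i)] If $\chi$ is a Hecke character of $T$ that is unramified outside $S$, then $[\chi]$ is automorphic.
\item[(ii)] There are countably many characters $\nu_j$ of $\Lambda^S(T)$ and subspaces $V_j\subset V$ such that every weakly automorphic point is $[\nu_j\chi_s]$ for some $j$ and $s\in V_j$. If $V_j=V$, then $\nu_j$ is a Hecke character.
\item[(iii)] A weakly automorphic point arises from only countably many automorphic representations.
\end{itemize}
\end{lemma}

\begin{proof}
By Langlands \cite{Langlands}, the irreducible automorphic representations are the irreducible subquotients of representations induced from cuspidal representations $\sigma$ of standard Levi subgroups $M$. These subquotients are the restricted tensor products of local subquotients. Taking $M=T$ gives (i).

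Let $V_M\subset V$ be spanned by the $\Q$-rational characters of $M$. It equals $V$ only if $M=T$. Up to twisting by $\chi_s$ with $s\in V_M$, there are countably many $\sigma$, since they can be normalised to lie in one separable Hilbert space. Suppose that a twist of $\sigma$ contributes a weakly automorphic point. By uniqueness of cuspidal support, $\sigma_p$ is then a subquotient of the principal series of an unramified character $\nu_p$ for each $p\notin S$. The twist by $\chi_s$ contributes only the point $[\nu\chi_s]$. This proves (ii). Part (iii) follows, because each induced representation has countably many irreducible subquotients.
\end{proof}

\subsection*{Blocks}

By Bernstein \cite{Bernstein}, the category of smooth representations of $G(\Q_p)$ is a product of blocks. The centre of a block is the coordinate ring of an irreducible variety of cuspidal supports. It is also the centre of $e\cH e$ for every sufficiently large idempotent $e$ in the corresponding part $\cH$ of the Hecke algebra. The centre of the unramified block maps isomorphically onto the spherical Hecke algebra.

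The Hecke algebra of $G(\A_{\Q,f})$ is the union, over all $S$, of the algebras $C_c^\infty(\prod_{p\in S}G(\Q_p))\otimes\T^S(G)$. So its module category is a product of \emph{blocks}, indexed by the families of local blocks that are unramified for almost all $p$, and the centre of a block is the tensor product of the local centres. This ring is a domain, so blocks are indecomposable. Consequently, a $\C$-linear equivalence of module categories maps blocks onto blocks. It induces isomorphisms of their centres, compatible with the characters by which the centres act on simple modules.

\section{Eisenstein families and monomial maps}\label{eis}

In this section we show that a homomorphism which respects automorphy lifts to the maximal torus. Let $G'$ be a quasi-split reductive group over $\Q$, with $T'$, $Y'$, $V'$ and $W'$ as above, and let $T$ be any torus over $\Q$.

\begin{proposition}\label{lift}
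Let $\Psi\colon\T^S(G')\to\C[\Lambda(T)]$ be a homomorphism of $\C$-algebras. Assume that, for every $\chi\in\cX(T)$, the point $\chi\circ\Psi$ is weakly automorphic and the map $s\mapsto(\chi\chi_s)\circ\Psi$ on $V$ has countable fibres. Then $\dim V\leq\dim V'$.

If equality holds, then $\Psi$ is the restriction of a homomorphism
\[
\psi\colon\C[\Lambda^S(T')]\to\C[\Lambda(T)],\qquad\lambda\mapsto c(\lambda)B(\lambda),
\]
where $c$ is a Hecke character of $T'$, unramified outside $S$, and $B\in\Hom_\Gamma(Y'_\Q,Y_\Q)$. The transpose of $B$ maps $V$ bijectively onto $V'$.
\end{proposition}

\begin{proof}
\emph{Step 1: the image of a family is a family.} Fix $\chi\in\cX(T)$, and let $(\nu_j,V_j)$ be as in Lemma \ref{spec} for $G'$. The set
\[
\{(s,s')\in V\times V_j:(\chi\chi_s)\circ\Psi=[\nu_j\chi_{s'}]\}
\]
is analytic, so it is a countable union of complex submanifolds. As $j$ varies, their projections cover $V$. By Sard's theorem one of these projections is a submersion somewhere. So there are an index $j$ and a holomorphic map $g$ from an open ball in $V$ to $V_j$ with
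\[
(\chi\chi_s)\circ\Psi=[\nu_j\chi_{g(s)}].
\]
Since $g$ has countable fibres, it is an immersion at some point. Hence $\dim V\leq\dim V_j\leq\dim V'$. From now on we assume equality. Then $V_j=V'$, and $\nu_j$ is a Hecke character.

\smallskip
\emph{Step 2: the map $g$ is affine.} We use Ax's theorem \cite{Ax}: if $m$ holomorphic germs $f_i$ in one variable are linearly independent over $\Q$ modulo constants, then $\C(f_i,e^{f_i}:1\leq i\leq m)$ has transcendence degree at least $m+1$.

Let $y\in(Y')^\Gamma$, and let $\phi(z)$ be the restriction of $\langle g(s),y\rangle$ to an affine line with coordinate $z$. Take distinct primes $p,\ell\notin S$. As an element of $\Lambda_p(T')$ or of $\Lambda_\ell(T')$, $y$ is integral over $\T^S(G')$. So $p^{\phi}$ and $\ell^{\phi}$ are algebraic over a field $\C(e^{b_1z},\dots,e^{b_mz})$, and we may take the $b_i$ linearly independent over $\Q$. If $\phi$ were not affine, the $m+2$ germs $b_iz$, $\phi\log p$, $\phi\log\ell$ would be independent modulo constants. Together with their exponentials they generate a field of transcendence degree at most $m+2$, which contradicts Ax's theorem.

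So $g$ is affine. By analytic continuation, there are a Hecke character $\chi'$ of $T'$, unramified outside $S$, and a linear isomorphism $A_\chi\colon V\to V'$, such that
\begin{equation}\label{flow}
(\chi\chi_s)\circ\Psi=[\chi'\chi_{A_\chi s}]\qquad\text{for all }s\in V.
\end{equation}
We make such a choice for every $\chi$. By Lemma \ref{dense}, we can arrange that only countably many different $A_\chi$ occur.

\smallskip
\emph{Step 3: leading terms.} For $\mu\in\Lambda(T)$, write $\chi_s(\mu)=e^{h_\mu(s)}$ with $h_\mu$ linear. Avoiding countably many proper real subspaces, choose $s_0\in V$ with two properties: $\re h_\mu(s_0)\neq0$ whenever $h_\mu\neq0$, and $\re(A_\chi s_0)$ is regular for all $\chi$. The group $(W')^\Gamma$ preserves Hecke characters and lies in every $W'_p$. Translating $(\chi',A_\chi)$ by it, we may assume that $\re(A_\chi s_0)$ is strictly dominant.

Let $p\notin S$ and let $\lambda\in\Lambda_p(T')$ be dominant. Let $f^+$ and $f^-$ in $\T^S(G')$ be the sums over the $W'_p$-orbits of $\lambda$ and of $\lambda^{-1}$. Evaluate \eqref{flow} on $f^{\pm}$, with $s=ts_0$. This gives an identity of exponential polynomials in $t$. On the right, $f^+$ has a unique exponent of largest real part, with coefficient $\chi'(\lambda)$. Likewise $f^-$ has a unique exponent of smallest real part, with coefficient $\chi'(\lambda)^{-1}$. In particular $\Psi f^\pm\neq0$.

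Let $P^+$ be the sum of the terms of $\Psi f^+$ for which $\re h_\mu(s_0)$ is largest, and $P^-$ the sum of the terms of $\Psi f^-$ for which it is smallest. All terms of $P^+$ have the same $h_\mu$, and so do all terms of $P^-$. Comparing coefficients,
\[
\chi(P^\pm)\neq0\quad\Longrightarrow\quad\chi(P^\pm)=\chi'(\lambda)^{\pm1}.
\]
So $P^+P^-(P^+P^--1)$ vanishes on $\cX(T)$, and Lemma \ref{dense} gives $P^+P^-=1$. Thus $P^+$ is a unit, and $\chi(P^+)=\chi'(\lambda)$ for \emph{all} $\chi$.

\smallskip
\emph{Step 4: conclusion.} The dominant elements generate each $\Lambda_p(T')$. So for every $\lambda\in\Lambda^S(T')$ there is a unit $\psi(\lambda)$ with $\chi(\psi(\lambda))=\chi'(\lambda)$ for all $\chi$. By Lemma \ref{dense} and \eqref{flow}, $\psi$ is multiplicative and extends $\Psi$. Write $\psi(\lambda)=c(\lambda)\theta(\lambda)$, with $c(\lambda)\in\C^*$ and $\theta(\lambda)\in\Lambda(T)$. Taking $\chi=1$ shows that $c$ is a Hecke character. Hence so is $\chi\circ\theta=\chi'/c$ for every $\chi$, and Proposition \ref{alg} provides $B$. Finally, $\chi_s\circ\Psi=[c\chi_{B^ts}]$, so $B^t$ is injective on $V$.
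\end{proof}

\section{Proof of Theorems \ref{mainK} and \ref{mainG}}\label{proofs}

We will use the following standard fact (\cite{Bourbaki}, V, \S2, no.~2).

\begin{lemma}\label{inv}
Let a finite group $W$ act on a commutative ring $R$. Two homomorphisms from $R$ to a domain that agree on $R^W$ differ by an element of $W$. \qed
\end{lemma}

\subsection*{Recovering the field}

\begin{proposition}\label{emb}
Let $G$ be split and not a torus, and let $T$ be the maximal torus of $\Res_{K/\Q}G$. If a homomorphism $\Psi\colon\T^S_G(L)\to\T^\emptyset_G(K)\subset\C[\Lambda(T)]$ satisfies the hypotheses of Proposition \ref{lift}, then $K$ embeds in $L$.
\end{proposition}

\begin{proof}
Let $Y_0$ be the rational cocharacter space of $G$ and $W_0$ its Weyl group. Then
\[
Y_\Q=Y_0^{\Sigma_K},\quad W=W_0^{\Sigma_K},\quad Y'_\Q=Y_0^{\Sigma_L},\quad W'=W_0^{\Sigma_L},
\]
and $\dim V=\dim V'$. Let $\psi$ and $B$ be as in Proposition \ref{lift}. At a prime $p\notin S$ that splits completely in $K$ and $L$, $\psi$ maps $\C[Y']$ to $\C[Y]$, and $W'$-invariants to $W$-invariants. By Lemma \ref{inv}, for each $w\in W$ there is $w'\in W'$ with $w\psi=\psi w'$, and hence $wB=Bw'$.

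For $\tau'\in\Sigma_L$, let $Z_{\tau'}$ be the image under $B$ of the copy of $Y_0$ indexed by $\tau'$. We have just seen that it is stable under $W$. Since $B^t\colon V\to V'$ is bijective, the sum map $Y_0^{\Sigma_K}\to Y_0$ is bijective on $Z_{\tau'}$.

Let $Q_1,\dots,Q_k\subset Y_0$ be the spans of the irreducible components of the coroot system; by assumption $k\geq1$. Their copies $Q_{i,\tau}$, for $\tau\in\Sigma_K$, are pairwise non-isomorphic non-trivial irreducible $W$-modules. So $Z_{\tau'}$ is the direct sum of some of them and a space of invariants. By the bijectivity of the sum map, there is exactly one $\tau$ with $Q_{1,\tau}\subset Z_{\tau'}$. The map $\tau'\mapsto\tau$ from $\Sigma_L$ to $\Sigma_K$ is $\Gamma$-equivariant, so it comes from an embedding $K\to L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainK}]
Part (ii) follows from Lemma \ref{spec}(i) and Proposition \ref{emb}. Applying it to an isomorphism and to its inverse gives the non-trivial implication in (i).
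\end{proof}

\subsection*{Recovering the group}

\begin{proof}[Proof of Theorem \ref{mainG}]
\emph{Step 1: the torus and the Weyl group.} Proposition \ref{lift} applies to both $\Psi$ and $\Psi^{-1}$. So $\dim V=\dim V'$, and we get lifts $\psi=cB$ and $\psi'$, which respect the decomposition into primes. By Lemma \ref{inv}, at each $p\notin S$ the composites $\psi'\psi$ and $\psi\psi'$ are given by Weyl group elements. Hence $\psi$ is an isomorphism $\C[\Lambda_p(T')]\to\C[\Lambda_p(T)]$, and by the same lemma it conjugates $W'_p$ onto $W_p$. It follows that $c_p$ is $W'_p$-invariant. Taking a prime at which both tori split, we see that $B$ is an isomorphism $Y'\to Y$ with $BW'B^{-1}=W$.

Composing $\psi$ with an element of $W^\Gamma$ does not change $\Psi$, so we may assume that $B$ matches the dominant chambers. We use $B$ to identify the tori and the Weyl groups. Then $\Psi$ acts on points by $[\nu]\mapsto[c\nu]$. A quasi-split group is determined by its based root datum with Galois action. So it remains to show that $G$ and $G'$ have the same simple roots and coroots.

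\smallskip
\emph{Step 2: the possible discrepancy.} Let $\alpha$ and $\alpha'$ be simple roots of $G$ and $G'$ with the same reflection. Then $\alpha'=k\alpha$ and $\alpha^\vee=k\alpha'^\vee$ for some $k>0$. Both $2k$ and $2/k$ are integers. Suppose that $k\neq1$. Exchanging the groups if necessary, we may assume that $k=2$, so that $\langle\alpha,\alpha'^\vee\rangle=1$.

Let $F$ be the field of definition of $\alpha$, and let the $\alpha_i$ be its Galois conjugates. All Cartan integers between them are even, so they are pairwise orthogonal. Thus $Y=\bigoplus_i\Z\alpha_i'^\vee\oplus\bigcap_i\ker\alpha_i$, which gives $T=T_F\times T_1$. The standard Levi subgroups belonging to this Galois orbit are
\[
M=\Res_{F/\Q}\PGL(2)\times T_1\subset G,\qquad M'=\Res_{F/\Q}\SL(2)\times T_1\subset G'.
\]
By Weyl's law (see \cite{Palm} for general $F$), there is a cuspidal representation $\pi$ of $\PGL(2,\A_F)$ that is unramified at all finite places. Let $t_v^{\pm1}$ be its Satake parameters. Define $\nu$ to be trivial on $\Lambda^S(T_1)$, with $\nu(v)=t_v$ for the primes $v\in\Lambda^S(T_F)$.

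\smallskip
\emph{Step 3: descent to the Levi subgroup.} Let $s$ be a large multiple of the sum of the positive roots of $G$ outside $M$. The point $[\nu\chi_s]$ is automorphic for $G$, by induction from $M$. So $[c\nu\chi_s]$ is automorphic for $G'$. As in Lemma \ref{spec}, it equals $[\nu'\chi_{s'}]$, where $\nu'$ is the Satake parameter of a unitary cuspidal representation of a standard Levi subgroup $M''\subset G'$, and $s'\in V_{M''}$ is real and dominant. Choose $w_p\in W_p$ with $w_p(c\nu\chi_s)_p=(\nu'\chi_{s'})_p$.

For a character $x$ of $\Lambda_p(T)$, write $|x(\lambda)|=p^{\langle e(x),\lambda\rangle}$ with $e(x)\in X^*(T)_\R^{\Gamma_p}$. Fix a Euclidean norm invariant under $W$. Unitary spherical representations have bounded spherical functions, so their exponents $e(x)$ lie in the convex hull of the Weyl orbit of the half-sum of positive roots (\cite{Macdonald}, 4.7). Hence there is a constant $C$, independent of $s$, with $\|w_ps-s'\|\leq C$ for almost all $p$. As $s$ and $s'$ are dominant, also $\|s-s'\|\leq C$, and so $\|w_ps-s\|\leq2C$.

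For $s$ large, this forces $M''\subset M'$ and $w_ps=s$. Then $w_p$ lies in the Weyl group of $M$. The restriction $\xi$ of $c$ to $T_F$ takes the values $\pm1$ outside $S$, by Weyl invariance. We conclude that
\begin{equation}\label{sat}
(\nu'\chi_{s'})(v)=\xi(v)\,t_v^{\pm1}\qquad\text{for almost all }v.
\end{equation}

\smallskip
\emph{Step 4: a contradiction.} Either $M''=T$ or $M''=M'$. In the first case, \eqref{sat} says that $\pi\otimes\xi$ has the Satake parameters of an Eisenstein series, contrary to the classification theorem of Jacquet and Shalika \cite{JS2}. In the second case we have a cuspidal representation of $\SL(2,\A_F)$. It occurs in a unitary cuspidal representation $\pi'$ of $\GL(2,\A_F)$ \cite{LL}. Then \eqref{sat} gives an identity of partial $L$-functions
\[
L(z,\pi'\times\pi'^\vee)=\zeta_F(z)^2\,L(z,\pi\otimes\xi).
\]
At $z=1$ the left side has a simple pole \cite{JS2}. The right side has a double pole, since the last factor does not vanish there \cite{JS1}. So $k=1$.
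\end{proof}

\begin{proof}[Proof of Corollary \ref{corGL}]
The isomorphism $B$ of based root data gives a $\Gamma$-equivariant bijection between the sets $\Sigma_L$ and $\Sigma_K$ of irreducible components, hence a field isomorphism $\sigma$. By equivariance, it reverses the Dynkin diagram of every component or of none. Using $\sigma$, and the contragredient if necessary, we may assume that $K=L$ and that $B$ fixes all roots and coroots. Then $B-1$ is the composite of the determinant, an endomorphism $b$ of $T_K$, and the inclusion of the centre. By Weyl invariance, $c=c_0\circ\det$ outside $S$ for a Hecke character $c_0$. So $\Psi$ twists $\pi$ by $c_0\cdot(\omega_\pi\circ b)$, where $\omega_\pi$ is the central character.

For uniqueness, let $\sigma$ be an automorphism of $K$ that preserves every automorphic point up to twist and contragredient. The points $[(\chi,1,\dots,1)]$ give $\chi(\sigma v)=\chi(v)^{\pm1}$ for all $\chi\in\cX(T_K)$ and all $v$ outside $S$. By Lemma \ref{dense}, $\sigma v=v$ for all such $v$, so $\sigma=1$.
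\end{proof}

\section{Cusp forms and proof of Theorem \ref{mainC}}\label{cusp}

In this section $G=\GL(n)$ with $n\geq2$. We treat unramified Hecke algebras and centres of blocks at the same time.

\begin{nd}
A \emph{cuspidal system} over $K$ is a pair $(R,\cC)$ of one of two kinds:
\begin{itemize}
\item[(a)] $R=\T_G^S(K)$, and $\cC$ is the set of cuspidal representations unramified outside $S$;
\item[(b)] $R$ is the centre of a block of $\cH_G(K)$, and $\cC$ is the set of cuspidal representations whose finite part lies in that block.
\end{itemize}
In both cases $R=\bigotimes_vR_v$ is a domain. For almost all $v$ we have $R_v=\C[a_{v,1},\dots,a_{v,n},a_{v,n}^{-1}]$, where $a_{v,i}$ is the $i$-th elementary symmetric function of the Satake parameters. We put $d_v=a_{v,n}$ and $q_v=\Nm v$.

Write $f(\pi)$ for the scalar by which $f\in R$ acts on $\pi\in\cC$. By strong multiplicity one \cite{JS2}, the values $a_{v,i}(\pi)$ for almost all $v$ determine $\pi$. Unramified twists grade $R_v$ by the powers of $q_v$, and hence grade $R$ by $\Q_{>0}$, in such a way that
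\[
f(\pi\otimes|\det|^s)=\deg(f)^{-s}f(\pi)
\]
for homogeneous $f$. For instance, $\deg a_{v,i}=q_v^i$. Units of $R$ are homogeneous, because $\Q_{>0}$ is an ordered group.
\end{nd}

Let $(R,\cC)$ and $(R',\cC')$ be cuspidal systems over $K$ and $L$. Suppose that we are given an isomorphism $\Psi\colon R'\to R$ and a bijection $\Phi\colon\cC\to\cC'$ with $f(\Phi\pi)=(\Psi f)(\pi)$. We write $v$ for places of $K$ and $w$ for places of $L$.

\subsection*{Norms and self-twists}

\begin{lemma}\label{norm}
Assume that $\cC\neq\emptyset$.
\begin{itemize}
\item[(i)] There is a sign $\epsilon$ with $\Phi(\pi\otimes|\det|^s)=\Phi(\pi)\otimes|\det|^{\epsilon s}$ for all $\pi$ and $s$.
\item[(ii)] Let $\eta$ be a Dirichlet character. If $\pi\otimes(\eta\circ\Nm)\cong\pi$, then $\Phi\pi\otimes(\eta\circ\Nm)\cong\Phi\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\pi$. The set $\cC'$ is countable up to twists by powers of $|\det|$. So for some $\pi'$ and uncountably many $s$, we have $\Phi(\pi\otimes|\det|^s)=\pi'\otimes|\det|^{s'}$ with $s'$ depending on $s$. Let $m_w$ be the degree of the unit $\Psi d_w$. Evaluating one $d_w$ shows that $s'-as$ lies in a countable set, where $a=\log m_w/(n\log q_w)$. So $s'-as$ is constant for uncountably many $s$. By analytic continuation,
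\[
\Phi(\pi\otimes|\det|^s)=\Phi(\pi)\otimes|\det|^{as}\qquad\text{for all }s.
\]
The number $a$ is independent of $\pi$, and it is non-zero because $\Phi$ is injective. Comparing exponential polynomials in $s$, we find:
\begin{equation}\label{deg}
\begin{gathered}
\text{if $f\in R'$ is homogeneous and $f(\Phi\pi)\neq0$, then $\Psi f$ has a}\\
\text{homogeneous component of degree $\deg(f)^a$ that does not vanish at $\pi$.}
\end{gathered}
\end{equation}
In particular $q_w^{na}\in\Q$ for almost all $w$. So $a\in\Q$, by Lemma \ref{rat} with $d=1$.

Let $k$ be the denominator of $a$. By \eqref{deg}, $a_{w,i}(\Phi\pi)=0$ unless $q_w^i$ is a $k$-th power. So $\Phi\pi$ is invariant under twisting by $\xi\circ\Nm$ for every Dirichlet character $\xi$ of order $k$. If $k>1$, we can choose $\xi\circ\Nm$ to be ramified at a place where $\Phi\pi$ is unramified, which is absurd. So $a\in\Z$, and by symmetry $a=\pm1$. This proves (i).

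For (ii), let $w$ lie above a large prime, and suppose that $a_{w,i}(\Phi\pi)\neq0$. By \eqref{deg}, some product of homogeneous elements of the $R_v$ has degree $q_w^{\pm i}$ and does not vanish at $\pi$. Keeping only the factors above the residue characteristic of $w$, we get a monomial in the $a_{v,j}$ and $d_v^{-1}$ with the same two properties. The hypothesis gives $\eta(q_v^j)=1$ whenever $a_{v,j}(\pi)\neq0$. So $\eta(q_w^i)=1$, and (ii) follows from strong multiplicity one.
\end{proof}

\subsection*{Induced cusp forms}

Let $\kappa$ be a Hecke character of $K$ of order $n$, and let $E/K$ be the corresponding cyclic extension. We use the following properties of automorphic induction (\cite{AC}, Chapter 3, and \cite{Henniart}). Every Hecke character $\chi$ of $E$ gives an automorphic representation $\AI(\chi)$ of $\GL(n,\A_K)$, compatibly with local induction at all finite places. It is cuspidal if and only if $\chi$ has trivial stabiliser in $\Gal(E/K)$. The cuspidal representations obtained in this way are exactly those that are invariant under twisting by $\kappa$.

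\begin{lemma}\label{chi0}
For any prime $\ell$ there is a Hecke character $\chi_0$ of $E$, unramified outside $\ell$, such that $\AI(\chi_0\chi)$ is cuspidal for all $\chi\in\cX(T_E)$.
\end{lemma}

\begin{proof}
Consider the continuous characters of the group of local units above $\ell$. By the $\ell$-adic logarithm, those fixed by a given non-trivial element of $\Gal(E/K)$ form a subgroup of infinite index. A group is not a finite union of subgroups of infinite index, so some character has trivial stabiliser. Extend it trivially to the units at the other finite places. The group of finite idelic units is a compact subgroup of the idele class group, so the character extends further to the required $\chi_0$.
\end{proof}

\begin{proposition}\label{cuspemb}
Let $\eta$ be a Dirichlet character such that $\eta\circ\Nm$ has order $n$ over both $K$ and $L$, and let $E/K$ and $E'/L$ be the corresponding extensions. Let $\chi_0$ be a Hecke character of $E$ such that $\pi_\chi:=\AI(\chi_0\chi)$ lies in $\cC$ for all $\chi\in\cX(T_E)$. Assume that at every $v$ with $R_v\neq\C$, either $E/K$ is totally ramified, or $E/K$ and $\chi_0$ are both unramified. Then $K$ embeds in $L$.
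\end{proposition}

\begin{proof}
\emph{Step 1: restriction to the family.} There is a homomorphism $j\colon R\to\C[I_E]$ with $f(\pi_\chi)=\chi(jf)$. At an unramified place it is given by
\[
1+\sum_i(-1)^i j(a_{v,i})X^i=\prod_{u\mid v}\bigl(1-\chi_0(u)\,u\,X^{[E_u:K_v]}\bigr).
\]
At a totally ramified place $u\mid v$, it sends $f\in R_v$ of degree $q_v^i$ to $f(\pi_1)u^i$. If $v$ splits completely in $E$, then the set of ideals occurring in any $jf$ is stable under the symmetric group $\mathfrak S_v$ that permutes the $n$ primes above $v$.

Let $S'$ be a finite set of primes outside which both systems, $\eta$ and $\chi_0$ are unramified. For $w$ outside $S'$, the unit $j\Psi d_w$ is a multiple of an ideal $\theta(w)\in I_E$. This defines $\theta\colon\Lambda^{S'}(T_L)\to I_E$. The character $\chi\circ\theta$ is the quotient of the central characters of $\Phi\pi_\chi$ and $\Phi\pi_1$. By Proposition \ref{alg}, $\theta$ is induced by an equivariant map $B\colon\Q[\Sigma_L]\to\Q[\Sigma_E]$.

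By Lemma \ref{norm}(ii), each $\Phi\pi_\chi$ equals $\AI(\chi')$ for some Hecke character $\chi'$ of $E'$.

\smallskip
\emph{Step 2: choice of a prime.} Let $N$ be a Galois number field containing $E$ and $E'$, and write $\Phi\pi_1=\AI(\chi_1')$. For $\gamma\in\Gal(E'/L)$, consider the Hecke characters $((\chi_1'\circ\gamma)/\chi_1')\circ\Nm_{N/E'}$ of $N$. They are trivial on the diagonal $\R_{>0}$. By Hecke's equidistribution theorem, they are simultaneously close to $1$ at infinitely many primes of degree one. So there are a prime $p\notin S'$, completely split in $N$, and a place $w\mid p$ of $L$, with
\[
a_{w,1}(\Phi\pi_1)=\sum_{u'\mid w}\chi_1'(u')\neq0.
\]
Hence $j\Psi a_{w,1}=\sum_{\mu\in\Omega}c_\mu\mu$, where $\Omega\subset I_E$ is finite and non-empty and all $c_\mu\neq0$.

By Lemma \ref{norm}(i) and Lemma \ref{dense}, each $\mu\in\Omega$ has norm $p^\epsilon$. Fix one of them, $\mu_0$. Since $n$ does not divide $\epsilon$, there is a place $v\mid p$ of $K$ above which the $n$ exponents of $\mu_0$ are not all equal. So the orbit $\mathfrak S_v\mu_0\subset\Omega$ has at least $n$ elements.

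\smallskip
\emph{Step 3: a unit equation.} Let $\cY\subset\cX(T_E)$ be as in Lemma \ref{dense}. For $\chi\in\cY$, let $y_1,\dots,y_n$ be the values of $\chi'$ at the primes above $w$. Then
\begin{equation}\label{unit}
\sum_{\mu\in\Omega}c_\mu\chi(\mu)-\sum_{i=1}^ny_i=0,\qquad\prod_{i=1}^ny_i=\chi(j\Psi d_w).
\end{equation}
The ratios $y_i/y_k$ are values, at fixed primes, of Hecke characters of $E'$ that are trivial on $\R_{>0}$. Such characters form a group of finite rank, since each has an unramified power. By the second equation, the $y_i$ also lie in a group of finite rank. So all terms of the first equation lie in one subgroup of $\C^*$ of finite rank, independent of $\chi$.

In such a group, an equation $x_1+\dots+x_m=0$ has only finitely many solutions up to scaling in which no proper subsum vanishes \cite{ESS}. So there is a finite set $\Delta\subset\C^*$ that contains the ratio of any two terms of any minimal vanishing subsum in \eqref{unit}. Put
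\[
D=\prod_{\mu\neq\mu'\in\Omega}\ \prod_{\delta\in\Delta}(c_\mu\mu-\delta c_{\mu'}\mu')\neq0.
\]
Take $\chi\in\cY$ with $\chi(D)\neq0$, and split the sum in \eqref{unit} into minimal vanishing subsums. None of them contains two terms indexed by $\Omega$, so each such term is accompanied by at least one $y_i$. Since $|\Omega|\geq n$, we get $|\Omega|=n$, and the numbers $c_\mu\chi(\mu)$ are the $y_i$ in some order. Thus $D\cdot(\prod_\mu c_\mu\mu-j\Psi d_w)$ vanishes on $\cY$. We conclude that
\[
\Omega=\mathfrak S_v\mu_0\qquad\text{and}\qquad\theta(w)=\prod_{\mu\in\Omega}\mu.
\]

\smallskip
\emph{Step 4: reduction modulo $n$.} Let $v'\neq v$ be another place above $p$. All $\mu\in\Omega$ agree above $v'$, and $\Omega$ is stable under $\mathfrak S_{v'}$. So the exponents of $\mu_0$ above $v'$ are all equal, and those of $\theta(w)$ are divisible by $n$. By symmetry, each exponent of $\theta(w)$ above $v$ is the sum of the exponents of $\mu_0$ above $v$. Since $\Nm\mu_0=p^\epsilon$, this sum is congruent to $\epsilon$ modulo $n$.

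Let $\tau\in\Sigma_K$ and $\tau'\in\Sigma_L$ correspond to $v$ and $w$. We have shown that $B\tau'$ is integral, and that its support modulo $n$ is the fibre of $\Sigma_E\to\Sigma_K$ over $\tau$. Since $B$ is equivariant, the stabiliser of $\tau'$ in $\Gamma$ fixes $\tau$. That is, $\tau(K)\subset\tau'(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Suppose that we are given an isomorphism $\Psi$ that matches the cuspidal points. The compositum of the cyclotomic $\Z_p$-extensions of $\Q$, for $p\mid n$, has Galois group $\prod_{p\mid n}\Z_p$, and the image of $G_K$ in it is open. So there is a Dirichlet character $\eta$, unramified outside $S$, such that $\eta\circ\Nm$ has order $n$ over $K$. Choose $\chi_0$ by Lemma \ref{chi0}, with $\ell\mid n$. Then all $\pi_\chi$ lie in $\cC$.

The degrees of the units of $\T_G^S(K)$ are the $n$-th powers of the norms of the fractional ideals prime to $S$. By \eqref{deg}, this group of norms is the same for $K$ and $L$. So $\eta\circ\Nm$ also has order $n$ over $L$. Proposition \ref{cuspemb} embeds $K$ in $L$, and by symmetry $K\cong L$. The converse is clear.
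\end{proof}

\section{Hecke modules and proof of Theorems \ref{mainH} and \ref{mainR}}\label{mod}

\begin{proof}[Proof of Theorem \ref{mainH}]
Let $\Phi$ be an equivalence as in the statement. By symmetry, it suffices to embed $K$ in $L$.

Suppose first that $\Phi$ matches the automorphic modules. The everywhere unramified block over $K$ has centre $\T_G^\emptyset(K)$. Its image is a block over $L$ that is unramified outside some $S$, so the centre of the image contains $\T_G^S(L)$. We obtain a homomorphism $\Psi\colon\T_G^S(L)\to\T_G^\emptyset(K)$. For $\chi\in\cX(T)$, let $\pi$ be the spherical automorphic module with point $[\chi]$. Then $\T_G^S(L)$ acts on the automorphic module $\Phi\pi$ by $\chi\circ\Psi$, so this point is weakly automorphic. By Lemma \ref{spec}(iii), the map $s\mapsto(\chi\chi_s)\circ\Psi$ has countable fibres. Now apply Proposition \ref{emb}.

Suppose next that $G=\GL(n)$ and that $\Phi$ matches the cuspidal modules. Choose a prime $\ell\equiv1\bmod n$ that is unramified in $K$ and $L$, and a Dirichlet character $\eta$ of order $n$ and conductor $\ell$. Then $\eta\circ\Nm$ has order $n$ over both fields, and $E/K$ is totally ramified above $\ell$. Take $\chi_0$ as in Lemma \ref{chi0}. The representations $\AI(\chi_0\chi)$ are unramified outside $\ell$, and above $\ell$ they are unramified twists of one another. So they lie in a single block. Proposition \ref{cuspemb} applies to this block and its image.
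\end{proof}

\subsection*{The group $\GL(2)$}

Call a block of $\GL(2,K_v)$ \emph{principal} if it is a twist of the unramified block by a character. Its centre is then $\C[a_v,d_v^{\pm1}]$, where $a_v$ and $d_v$ are the trace and determinant of the Satake parameter before twisting. Put
\[
k_v=(q_v+1)^2/q_v,\qquad D_v=a_v^2-k_vd_v.
\]
Above a point of the centre there are two simple modules if $D_v=0$, and one otherwise. Any other block is supercuspidal or consists of irreducible principal series. Its centre is a Laurent polynomial ring, with one simple module above each point.

\begin{lemma}\label{places}
Let $\Psi\colon R'\to R$ be the isomorphism of centres induced by an equivalence from a block of $\cH_{\GL(2)}(K)$ to a block of $\cH_{\GL(2)}(L)$. There are a bijection $w\leftrightarrow v$ between the places at which the blocks are principal, and units $u_w\in R$, such that
\[
\Psi(a_w)=u_wa_v,\qquad k_w\Psi(d_w)=u_w^2\,k_vd_v.
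\]
\end{lemma}

\begin{proof}
At each level, the Hecke algebra of a block is finite over its centre. So simple modules are admissible, and hence are restricted tensor products \cite{Flath}. The points of $R$ that carry more than one simple module are therefore those where some $D_v$ vanishes. This set is preserved by the equivalence.

The ring $R$ is factorial, and $\Psi(D_w)$ is a prime element that involves finitely many variables. If it were not associated to any $D_v$, it would have a zero at which no $D_v$ vanishes: choose the coordinates at the places involved first, and then the others. So $\Psi(D_w)=uD_v$ for a unit $u$, and by symmetry $w\mapsto v$ is bijective. Now
\[
\Psi(a_w)^2=u\,a_v^2+\bigl(k_w\Psi(d_w)-uk_vd_v\bigr),
\]
and units do not involve the variable $a_v$. A quadratic polynomial in $a_v$ without linear term is a square only if its constant term vanishes. The lemma follows.
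\end{proof}

In particular, for every simple module $\pi$ in the block and almost all pairs $w\leftrightarrow v$,
\begin{equation}\label{ad}
\frac{b_w(\Phi\pi)}{k_w}=\frac{b_v(\pi)}{k_v},\qquad\text{where } b_v=a_v^2/d_v.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainR}(i)]
Fix a cuspidal $\pi_0$ in $\fB$. Define $j\colon R\to\C[I_K]$ by sending $f\in R_v$ of degree $q_v^i$ to $f(\pi_0)v^i$. Then $f(\pi_0\otimes\chi)=\chi(jf)$ for $\chi\in\cX(T_K)$. As in Step 1 of Proposition \ref{cuspemb}, $j\Psi d_w$ is a multiple of an ideal $\theta(w)$, and $\theta$ is induced by an equivariant map $B\colon\Q[\Sigma_L]\to\Q[\Sigma_K]$.

By Lemma \ref{places}, $\theta(w)$ equals $v^2$ up to fourth powers and the finitely many places where $\fB$ is not principal. Consider the places above a large prime that splits completely in $K$ and $L$. We find that $B\tau'\equiv2\tau\bmod 4$ for an injective equivariant map $\tau'\mapsto\tau$ from $\Sigma_L$ to $\Sigma_K$. This map comes from a field isomorphism $\sigma\colon K\to L$. Then $(B-2\sigma^{-1})/4$ is a morphism of tori, so $v=\sigma^{-1}w$ for almost all $w$. In particular $k_v=k_w$. By \eqref{ad}, for every cuspidal $\pi$ in $\fB$ the adjoint lifts of $\Phi\pi$ and $\sigma_*\pi$ agree at almost all places. By Ramakrishnan's theorem (\cite{Ramakrishnan}, 4.1.2), the two representations are twists of each other.
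\end{proof}

The next proof uses a representation that distinguishes one place above a split prime. This device is taken from the treatment of Dirichlet characters in \cite{CdSLMS}.

\begin{proof}[Proof of Theorem \ref{mainR}(ii)]
Fix a prime $\ell>3$ that splits completely in $K$, and a place $v_0\mid\ell$. By weak approximation there is a cubic polynomial over $K$ that is Eisenstein at $v_0$, splits at the other places above $\ell$, and has an irreducible quadratic factor at some further place. Its Galois group is the symmetric group on three letters. Let $\rho$ be the irreducible two-dimensional representation of this group. Suppose that $\Phi(\pi(\rho))\cong\pi(\rho')$.

\smallskip
\emph{Step 1: a counting identity.} For almost all $v$, the number $b_v=b_v(\pi(\rho))$ is the value of $\mathrm{tr}^2/\det$ at the image of Frobenius, and similarly for $b_w$. These numbers range over a finite set. By \eqref{ad},
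\[
b_v\,\frac{q_v}{(q_v+1)^2}=b_w\,\frac{q_w}{(q_w+1)^2}.
\]
If $b_v\neq0$, then $b_v/b_w$ belongs to a finite set of non-zero rational numbers. If moreover $v$ or $w$ lies above a large prime $p$, comparing $p$-adic valuations gives $q_v=q_w$, and hence $b_v=b_w$.

For $\tau\in\Sigma_K$, transport $\rho$ to a representation $\rho_\tau$ of the stabiliser of $\tau$ in $\Gamma$, and put $b_\tau=(\mathrm{tr}^2/\det)\circ\rho_\tau$. Do the same for $\rho'$ and $\tau'\in\Sigma_L$. Counting places of degree one and using Chebotarev's theorem, we obtain
\begin{equation}\label{count}
\#\{\tau:g\tau=\tau,\ b_\tau(g)=b\}=\#\{\tau':g\tau'=\tau',\ b_{\tau'}(g)=b\}
\end{equation}
for all $g\in\Gamma$ and $b\neq0$. A matrix of finite order has $\mathrm{tr}^2/\det=4$ exactly when it is scalar. Taking $g=1$ gives $[K:\Q]=[L:\Q]$.

\smallskip
\emph{Step 2: an inertia element.} Let $\tau_0\in\Sigma_K$ correspond to $v_0$, and let $g$ lift a generator of tame inertia at $\ell$. Then $g$ fixes $\Sigma_K$ pointwise, $\rho_{\tau_0}(g)$ has order three, and $\rho_\tau(g)=1$ for $\tau\neq\tau_0$. So $b_{\tau_0}(g)=1$, and the other values are $4$. By \eqref{count}, $g$ fixes $\Sigma_L$ pointwise, and there is a unique $\tau_0'\in\Sigma_L$ with $b_{\tau_0'}(g)=1$.

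Let $h\in\Gamma$ fix $\tau_0$. The image of $\rho$ has only two elements of order three. So for a suitable sign, $g_0=hgh^{-1}g^{\pm1}$ is trivial in every $\rho_\tau$. By \eqref{count}, $g_0$ is scalar in every $\rho'_{\tau'}$. Hence $b_{\tau'}(hgh^{-1})=b_{\tau'}(g)$ for all $\tau'$. The left side equals $1$ at $\tau'=h\tau_0'$, so $h\tau_0'=\tau_0'$. Thus $\tau_0'(L)\subset\tau_0(K)$, and the degrees are equal.
\end{proof}

\section{Discussion}

The results above leave several questions open.
\begin{enumerate}
\item Does Theorem \ref{mainC} hold for $S=\emptyset$, and is every isomorphism in it of the form described in Corollary \ref{corGL}? Our proof sees only cusp forms induced from cyclic extensions.
\item Do the cuspidal points determine the field for groups other than $\GL(n)$, for instance for $\PGL(2)$? Is there a version of Theorem \ref{mainG} for anisotropic groups?
\item Theorem \ref{mainG} is a converse to Langlands functoriality for isomorphisms. Which homomorphisms of unramified Hecke algebras preserve automorphy when the groups have different $\Q$-ranks?
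\item Theorem \ref{mainR}(ii) answers Rosenberg's question in terms of Hecke modules. We do not know whether $K$ is determined by the profinite group through which all continuous representations $G_K\to\GL(2,\C)$ factor.
\item Over a global function field, Lemma \ref{dense} fails. How much ramification must be allowed for the automorphic points to determine the curve?
\end{enumerate}

\end{document}
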